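\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\Def{\noindent\textbf{Definition: }}
\newcommand\rem{\noindent\textbf{Remark: }}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\LL{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Reducibility of quasiperiodic cocycles under a Brjuno-R\"ussmann
condition by a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Chavaudret and Marmi showed that an analytic quasiperiodic
$sl(2,\R)$ cocycle near a constant is reducible when its frequency and its
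rotation number satisfy conditions of Brjuno-R\"ussmann type. We give a short
proof which uses no KAM iteration. The conjugation is sought as a product with
one factor for each Fourier degree. In these coordinates a suitable norm absorbs
the small divisors, and Schauder's theorem applies directly. The smallness
condition is explicit. It involves the constant part only through its departure
from normality, and an example shows that this dependence cannot be dropped.

\tableofcontents

\section{Introduction}

Let $\omega\in\R^d$ be rationally independent and let $\T^d=\R^d/\ZZ^d$. A
continuous map $M:\T^d\to sl(2,\R)$ defines a quasiperiodic cocycle through the
linear system
\begin{equation}\label{base}
x'(t)=M(\theta+t\omega)x(t),\qquad x(t)\in\R^2 .
\end{equation}
A continuous map $Z$ from $\T^d$, or from $2\T^d=\R^d/2\ZZ^d$, to $GL(2,\R)$
conjugates $M$ to $M'$ if
$$\partial_\omega Z=MZ-ZM',$$
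where $\partial_\omega$ is the derivative along $\omega$. If $M'$ is constant,
$M$ is called reducible. We consider $M=A+F$, with $A$ constant and $F$ small
for the weighted Fourier norm $|\cdot|_r$ of the analytic class $C^\omega_r$
(see section \ref{defnot}). Reducibility in $C^\omega_{r'}$ means that $Z$ can
be taken in this class.

\bigskip
\noindent
The problem is governed by the arithmetics of $\omega$ and of the rotation
number $\rho=\rho(A+F)$. With the normalization of \cite[section 2.1]{CM}, one
assumes
\begin{equation}\label{NR}
\forall m\in\ZZ^d\setminus\{0\},\qquad
|\langle m,\omega\rangle|\geq\frac{\kappa}{G(|m|)},\qquad
|\rho-\pi\langle m,\omega\rangle|\geq\frac{\kappa'}{g(|m|)},
\end{equation}
where $\kappa,\kappa'>0$ and $G,g:[1,\infty)\to[1,\infty)$ are increasing. The
value $\rho=0$ is allowed. One says that $\omega$ is a Brjuno vector if $G$ can
be chosen with $\int_1^\infty t^{-2}\log G(t)\,dt<\infty$, and that $\rho$ is
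$\frac12$-Brjuno with respect to $\omega$ if $g$ can be chosen with
$\int_1^\infty t^{-3/2}\log g(t)\,dt<\infty$.

\bigskip
\noindent
Perturbative reducibility for the Schr\"odinger equation goes back to Dinaburg
and Sinai \cite{DS} in the diophantine case, and to R\"ussmann \cite{R80} for
more general approximation functions. For diophantine data, Eliasson \cite{El92}
obtained a smallness condition which does not involve $\rho$ at all. Chavaudret
and Marmi \cite{CM} reached the Brjuno condition, with a smallness condition
depending on the arithmetics of $\rho$, by combining the elimination of
resonances with the slow KAM scheme of R\"ussmann \cite{R} and P\"oschel
\cite{P}.

The closest later work, and the simplest proof that we know, is due to
Bounemoura, Chavaudret and Liang \cite{BCL}. They use the rotation number to
keep the constant part away from resonances, require only the Brjuno condition
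on $g$, and treat ultra-differentiable classes. Their proof is again a KAM
iteration. It assumes that $A$ is elliptic and that $F$ is small compared with
the eigenvalues of $A$, so that it leaves out $\rho=0$ and is not uniform as
$\rho\to0$.

\bigskip
\noindent
For $A\in sl(2,\R)$, put
$$\nu(A)=\min\left(\|A+A^T\|,\|A-A^T\|\right).$$
This number is at most $2\|A\|$ and vanishes exactly when $A$ is normal. We give
a new proof of the main result of \cite{CM}:

\begin{thm}[Chavaudret-Marmi]\label{CMthm}
Let $\omega$ be a Brjuno vector, $r>0$, and $\rho$ a $\frac12$-Brjuno number
with respect to $\omega$. For $A\in sl(2,\R)$ there is $\epsilon_0>0$, depending
only on $\omega,\rho,r$ and $\nu(A)$, with the following property. If
$F\in C^\omega_r(\T^d,sl(2,\R))$, $|F|_r\leq\epsilon_0$ and $\rho(A+F)=\rho$,
then $A+F$ is reducible in $C^\omega_{r'}$ for some $r'\in(0,r)$.
\end{thm}

\noindent
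The statements in \cite{CM} do not list $A$ among the data on which $\epsilon_0$
depends. If they are read as uniform over all of $sl(2,\R)$, they are false, as
we show in section \ref{example}. The dependence enters in
\cite[Proposition 2.3]{CM}, where the inverse of an operator which need not be
normal is estimated by means of its spectrum. The presence of $\nu(A)$ is our
only change to the statement.

\bigskip
\noindent
What we actually prove is stronger and explicit:

\begin{thm}\label{main}
Let $0<r'<r$, let $\Delta:[1,\infty)\to[1,\infty)$ be nondecreasing, and let
$N\geq1$ be an integer such that
\begin{equation}\label{tail}
\int_N^\infty\frac{\log\Delta(t)}{t^2}\,dt\leq r-r' .
\end{equation}
Let $A\in sl(2,\R)$, $F\in C^\omega_r(\T^d,sl(2,\R))$ and $\rho=\rho(A+F)$.
Assume that
\begin{equation}\label{arith}
\forall m\in\ZZ^d\setminus\{0\},\qquad
|\pi\langle m,\omega\rangle|\geq\frac1{\Delta(|m|)},\qquad
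|\rho-\pi\langle m,\omega\rangle|\geq\frac1{\Delta(|m|)},
\end{equation}
and that
\begin{equation}\label{small}
|F|_r\leq\frac1{12\,(2+\nu(A))^2\,\Delta(N)^3}.
\end{equation}
Then some $Z\in C^\omega_{r'}(\T^d,SL(2,\R))$ conjugates $A+F$ to a constant
$B\in sl(2,\R)$.
\end{thm}

\noindent
As an application, we recover the quantitative versions
\cite[Theorems 1.3 and 1.4]{CM}, in which $\epsilon_0$ is uniform in $\rho$
(section \ref{particular}):

\begin{cor}\label{quant}
Assume \eqref{NR}. Then $A+F$ is reducible in $C^\omega_{r/2}$ as soon as
$|F|_r\leq\epsilon_0$, where $\epsilon_0>0$ depends only on $r$, $\nu(A)$ and
\begin{enumerate}
\item $\kappa,\kappa',G,g$, if $\int_1^\infty t^{-2}\log(G(t)g(t))\,dt<\infty$;
\item $\kappa,n_0,G,g$, if this integral is finite and
$\kappa'>\kappa\sup_{t\geq n_0}g(t^2)/G(t)$;
\item $\kappa,\kappa',\delta,\alpha$, if $G(t)=e^{t/(\log t)^\delta}$ and
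$g(t)=e^{t^\alpha}$, with $\delta>1$ and $0<\alpha<1$.
\end{enumerate}
\end{cor}

\noindent
Here is the idea. For a constant $B$, the operator
$\LL_B=\partial_\omega-[B,\cdot\,]$ is a derivation, and $Z$ conjugates
$B+(\LL_BZ)Z^{-1}$ to $B$. We look for $Z$ as the limit of
$$Z_n=(I+X_1)(I+X_2)\cdots(I+X_n),$$
where $X_n$ contains only Fourier modes with $|m|=n$. By the Leibniz rule,
\begin{equation}\label{leibniz}
(\LL_BZ_n)Z_n^{-1}=\sum_{j=1}^n Z_{j-1}\,(\LL_BX_j)\,Z_j^{-1}.
\end{equation}
We take the $\LL_BX_j$ as unknowns. In the $j$-th term, small divisors then
occur only in the two outer factors, and only in degrees at most $j$. Hence they
cost nothing if degree $j$ is measured on a strip whose width decreases with
$j$. The Brjuno-R\"ussmann condition allows us to combine these measurements
into one norm (Lemma \ref{norm}). A fixed point then gives all the $X_j$ and $B$
at once, up to a scalar counterterm, and the rotation number forces the
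counterterm to vanish.

Thus there is no sequence of intermediate cocycles, no truncation error, no
resonant step and no inductive choice of parameters. The only nonlinear estimate
is the Banach algebra inequality. The only results quoted in the proof of
Theorem \ref{main} are the existence of the rotation number and Schauder's
theorem.

\bigskip
\noindent
Several ingredients have a history. Counterterms go back to Arnold and to Moser
\cite{M}. Their removal by means of a rotation number is familiar from Herman's
work on circle maps, where one also finds a small divisor problem solved by the
Schauder-Tychonoff theorem \cite{H85}. Alazard and Shao \cite{AS1,AS2} prove KAM
and reducibility theorems by standard fixed point arguments, in finite
regularity; formula \eqref{leibniz} plays here the role of their paraproducts.
Composing one transformation for each degree is classical in normal form theory
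(see for instance \cite{GM}). Convex sequences adapted to the Brjuno condition
are used, inside an iteration, by Chernyshev \cite{Ch}, who follows Treschev.
Factors $I+X$, and the use of $\rho$ to control the divisors, appear in
\cite{BCL}, and the integral \eqref{tail} measures the loss of analyticity in
\cite{R,P,CM,BCL} as well. What we have not found in the literature is the
combination of \eqref{leibniz} with Lemma \ref{norm}, which removes the
iteration.

\section{The basic construction}\label{construction}

Throughout this section, the hypotheses of Theorem \ref{main} are in force. In
particular $\rho$ denotes the fixed number $\rho(A+F)$.

\subsection{Definitions and notations}\label{defnot}

We write $|m|=\sum_j|m_j|$ for $m\in\ZZ^d$, $\|\cdot\|$ for the Euclidean norm
and the associated operator norm, and
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\bigskip
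\Def For $\sigma\geq0$, $C^\omega_\sigma$ is the space of continuous maps
$H:\T^d\to gl(2,\R)$ such that
$$|H|_\sigma=\sum_{m\in\ZZ^d}\|\hat H(m)\|\,e^{2\pi|m|\sigma}<\infty .$$
It is a Banach algebra (for $\sigma=0$, the Wiener algebra). The norm increases
with $\sigma$ and dominates the sup norm. The part of degree $n$ of $H$ is
$$H^{(n)}(\theta)=\sum_{|m|=n}\hat H(m)e^{2i\pi\langle m,\theta\rangle}.$$

\Def Let $M:\T^d\to gl(2,\R)$ be continuous. The argument $\varphi$ of a nonzero
solution of \eqref{base} satisfies
\begin{equation}\label{angle}
\varphi'=\det\big(u,M(\theta+t\omega)u\big),\qquad u=(\cos\varphi,\sin\varphi).
\end{equation}
The rotation number is $\rho(M)=\lim_{t\to+\infty}\varphi(t)/t$. The limit
exists and depends neither on $\theta$ nor on the solution \cite{JM,H83}; the
trace of $M$ plays no role in \eqref{angle}.

\bigskip
\noindent
We shall use two elementary properties.
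\begin{itemize}
\item[(R1)] If $Z$ conjugates $M$ to $M'$ and $\|Z-I\|<1$ everywhere, then
$\rho(M)=\rho(M')$. Indeed, the angle between $x$ and $Zx$ stays below $\pi/2$.
\item[(R2)] If $\det(u,M(\theta)u)\geq\det(u,M'(\theta)u)$ for all $u$ and
$\theta$, then $\rho(M)\geq\rho(M')$. This is the comparison principle for the
scalar equation \eqref{angle}.
\end{itemize}

\noindent
A constant $C\in gl(2,\R)$ is uniquely written $C=aI+bJ+S$, with $S$ symmetric
and traceless. Put $b(C)=b$, $s(C)=s=\|S\|$ and
$$\nu(C)=2\min(s,|b|),$$
in agreement with the introduction. Since $2bJ=C-C^T$ and $2S=C+JCJ$, both $|b|$
and $s$ are seminorms bounded by $\|C\|$. The eigenvalues of $C$ are
$a\pm\sqrt{s^2-b^2}$. For $M=C$, equation \eqref{angle} reads
$\varphi'=b+s\cos(2\varphi-\varphi_0)$ for some $\varphi_0$, whence
\begin{equation}\label{rhoconst}
\rho(C)=\sgn(b)\sqrt{\max(b^2-s^2,0)}.
\end{equation}
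In particular the eigenvalues of $C$ have imaginary parts $\pm\rho(C)$.

\subsection{Choice of the constant part}

A matrix close to $A$ can be given the rotation number $\rho$ by moving it in
the direction of $J$.

\begin{lem}\label{constant}
Let $V\in gl(2,\R)$, $\|V\|\leq\frac14$. Among the real numbers $c$ such that
$\rho(A+V-cJ)=\rho$, there is a unique one of least modulus, $c(V)$. The matrix
$B(V)=A+V-c(V)J$ depends continuously on $V$, and $\nu(B(V))\leq\nu(A)+1$.
\end{lem}

\dem Let $s=s(A+V)$. Subtracting $cJ$ changes only the coordinate $b$. By
\eqref{rhoconst}, its new value is the point of $[-s,s]$ closest to $b(A+V)$ if
$\rho=0$, and it is $\sgn(\rho)\sqrt{s^2+\rho^2}$ if $\rho\neq0$. This gives
existence, uniqueness and continuity.

If $\rho=0$, then $\nu(B(V))=\nu(A+V)\leq\nu(A)+\frac12$. If $\rho\neq0$, then
$s(A)\leq|b(A)|+\frac14$. Otherwise, since $|F|_0\leq\frac14$, the right-hand
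side of \eqref{angle} for $A+F$ would be positive at all times for one value of
$\varphi$ modulo $\pi$ and negative at all times for another, and $\varphi$
would be bounded. Hence $\nu(B(V))=2s\leq2s(A)+\frac12\leq\nu(A)+1$. $\Box$

\subsection{Solution of the linearized equation}

The effect of the small divisors is bounded by the nondecreasing sequence
$$\Psi_0=1,\qquad \Psi_n=(2+\nu(A))^2\Delta(n)^3\quad(n\geq1).$$

\begin{lem}\label{linear}
Let $B\in gl(2,\R)$ satisfy $\rho(B)=\rho$ and $\nu(B)\leq\nu(A)+1$. For
$m\neq0$, the operator $L=2i\pi\langle m,\omega\rangle-\ad_B$, by which $\LL_B$
acts on the $m$-th Fourier coefficient, is invertible on $gl(2,\mathbb{C})$, and
$\|L^{-1}\|\leq\Psi_{|m|}$.
\end{lem}

\dem Write $\Delta=\Delta(|m|)$. In a suitable unitary basis, $B=D+R$ with $D$
diagonal and $R$ strictly upper triangular. Comparing Hilbert-Schmidt norms
gives $\|R\|^2=2(s^2+b^2)-2|s^2-b^2|=\nu(B)^2$, where $s=s(B)$ and $b=b(B)$.

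The operator $L_0=2i\pi\langle m,\omega\rangle-\ad_D$ multiplies each matrix
entry by a number with imaginary part $2\pi\langle m,\omega\rangle$ or
$2\pi\langle m,\omega\rangle\pm2\rho$. So, by \eqref{arith} for $m$ and $-m$,
the operators $L_0^{-1}$ and $U=L_0^{-1}\ad_R$ have norms at most $\Delta/2$ and
$\nu(B)\Delta$ when $gl(2,\mathbb{C})$ carries the Hilbert-Schmidt norm. Now $U$
sends the lower entry to the diagonal, the diagonal to the upper entry, and the
upper entry to zero. Thus $U^3=0$ and $L^{-1}=(1+U+U^2)L_0^{-1}$. Returning to
the operator norm on matrices costs a factor $\sqrt2$, so that
$\|L^{-1}\|\leq(1+\nu(B)\Delta)^2\Delta\leq\Psi_{|m|}$. $\Box$

\subsection{A norm adapted to the small divisors}

\Def For $n\geq0$ and $H\in C^\omega_0$, let
\begin{equation}\label{defnorm}
r_n=r'+\frac1{2\pi}\sum_{j>n}\frac1j\log\frac{\Psi_j}{\Psi_{j-1}},
\qquad\qquad
|H|_*=\sum_{n\geq0}\Psi_n\,|H^{(n)}|_{r_n}.
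\end{equation}

\begin{lem}\label{norm}
The sequence $(r_n)$ is finite and nonincreasing, with $r_n\geq r'$ and
$r_N\leq r$. Moreover, for every $k\geq0$,
\begin{equation}\label{key}
|H|_{r'}\leq|H|_*\leq\Psi_k\,|H|_{r_k}.
\end{equation}
\end{lem}

\dem The terms of the series defining $r_n$ are nonnegative. Writing
$\frac1j=\int_j^\infty t^{-2}dt$ and summing under the integral, we get from
\eqref{tail}
$$r_N-r'=\frac3{2\pi}\int_N^\infty
\log\frac{\Delta(\lfloor t\rfloor)}{\Delta(N)}\,\frac{dt}{t^2}\leq r-r' .$$
Only the second inequality of \eqref{key} remains to be proved. Fix $n$ and let
$w_k=\Psi_ke^{2\pi nr_k}$. For $k\geq1$, the ratio
$$\frac{w_k}{w_{k-1}}=\left(\frac{\Psi_k}{\Psi_{k-1}}\right)^{1-\frac nk}$$
is at most $1$ if $k\leq n$ and at least $1$ if $k\geq n$. So $w_k$ is smallest
at $k=n$, that is, $\Psi_n|H^{(n)}|_{r_n}\leq\Psi_k|H^{(n)}|_{r_k}$ for all $k$.
Now sum over $n$. $\Box$

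\subsection{Solution of the full equation with a counterterm}

Schauder's theorem states that a continuous map from a nonempty compact convex
subset of a Banach space to itself has a fixed point.

\begin{prop}\label{full}
There exist $V\in gl(2,\R)$ with $\|V\|\leq\frac16$ and $Z\in C^\omega_{r'}$
with $|Z-I|_{r'}\leq\frac15$ such that
\begin{equation}\label{counter}
\partial_\omega Z=\big(A+F-c(V)J\big)Z-Z\,B(V).
\end{equation}
\end{prop}

\dem Let $K=\{Y\in C^\omega_0:\ |Y|_*\leq\frac16\}$. This set is convex, bounded
and closed in $C^\omega_0$. It is compact, because by \eqref{key} its elements
have uniformly small tails:
\begin{equation}\label{tails}
\sum_{n\geq k}|Y^{(n)}|_0\leq e^{-2\pi kr'}.
\end{equation}

\medskip
\noindent\textbf{The map.} Given $Y\in K$, let $V=Y^{(0)}$, so that
$\|V\|\leq\frac16$, and let $B=B(V)$. By Lemmas \ref{constant} and \ref{linear},
for each $n\geq1$ the equation
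$$\LL_BX_n=Y^{(n)}$$
has a unique solution containing only modes with $|m|=n$. It is real, by
uniqueness, and the numbers $x_n=|X_n|_{r_n}$ satisfy
$\sum_n x_n\leq|Y|_*\leq\frac16$. Let $Z_0=I$ and $Z_n=Z_{n-1}(I+X_n)$.

Since the widths decrease, $|X_j|_{r_n}\leq x_j$ for all $j\leq n$. Expanding
the products and the Neumann series in the algebra $C^\omega_{r_n}$, we find
\begin{equation}\label{Zn}
|Z_k^{\pm1}-I|_{r_n}\leq\prod_{j=1}^n(1-x_j)^{-1}-1
\leq\Big(1-\frac16\Big)^{-1}-1=\frac15\qquad(k\leq n).
\end{equation}
Define
$$Q_n=Z_{n-1}Y^{(n)}Z_n^{-1}-Y^{(n)},\qquad\qquad T(Y)=F-\sum_{n\geq1}Q_n .$$
As $(\frac65)^2-1<\frac12$, estimate \eqref{Zn} gives
\begin{equation}\label{Qn}
|Q_n|_\sigma\leq\tfrac12|Y^{(n)}|_\sigma\qquad(0\leq\sigma\leq r_n).
\end{equation}

\medskip
\noindent\textbf{The fixed point.} Each $Q_n\in C^\omega_0$ is a continuous
function of finitely many Fourier coefficients of $Y$. By \eqref{tails} and
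\eqref{Qn}, the series $\sum Q_n$ converges in $C^\omega_0$ uniformly on $K$. So
$T$ is continuous. By Lemma \ref{norm}, \eqref{small} and \eqref{Qn},
$$|T(Y)|_*\leq\Psi_N|F|_{r_N}+\sum_{n\geq1}\Psi_n|Q_n|_{r_n}
\leq\frac1{12}+\frac12|Y|_*\leq\frac16 .$$
Thus $T(K)\subset K$, and $T$ has a fixed point $Y$.

\medskip
\noindent\textbf{The conjugation.} For this $Y$, since $\sum|X_n|_{r'}<\infty$,
the $Z_n$ converge in $C^\omega_{r'}$ to some $Z$, and $|Z-I|_{r'}\leq\frac15$
by \eqref{Zn}. Formula \eqref{leibniz} reads
$$\LL_BZ_n=\sum_{j=1}^n\big(Y^{(j)}+Q_j\big)\,Z_n ,$$
and $Y=T(Y)$ says that $\sum_{j\geq1}(Y^{(j)}+Q_j)=F-V$ in $C^\omega_0$. Passing
to the limit in each Fourier coefficient, we get $\LL_BZ=(F-V)Z$. This is
\eqref{counter}, because $B-V=A-c(V)J$. $\Box$

\section{Reducibility and arithmetical conditions}

\subsection{Reducibility theorem}

\noindent\textbf{Proof of Theorem \ref{main}: }Take $V$ and $Z$ from Proposition
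\ref{full}, and write $B=B(V)$, $c=c(V)$. By \eqref{counter}, $Z$ conjugates
$A+F$ to $B+cZ^{-1}JZ$. The determinant of $Z$ is positive and its singular
values lie in $[\frac45,\frac65]$. Hence, for every unit vector $u$,
$$\det(u,Z^{-1}JZu)=\frac{\|Zu\|^2}{\det Z}\geq\frac{4/5}{6/5}
>\frac12=\det\big(u,\tfrac12Ju\big).$$
If $c\geq0$, properties (R1) and (R2) give
$$\rho=\rho(B+cZ^{-1}JZ)\geq\rho\big(B+\tfrac c2J\big)\geq\rho(B)=\rho,$$
and if $c\leq0$ the same holds with the inequalities reversed. In both cases the
matrix $B+\frac c2J=A+V-\frac c2J$ has rotation number $\rho$. Since $|c|$ is
minimal, $c=0$. So $Z$ conjugates $A+F$ to $B$.

Finally $\partial_\omega\log\det Z=-\tr B$. Averaging over $\T^d$ gives
$\tr B=0$. Then $\det Z$ is constant, since $\omega$ is rationally independent,
and we divide $Z$ by $\sqrt{\det Z}$. $\Box$

\subsection{Particular approximation functions}\label{particular}

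\noindent\textbf{Proof of Corollary \ref{quant} and of Theorem \ref{CMthm}: }In
the first case, let $\Delta=\max(1,G/\kappa,g/\kappa')$ and $r'=r/2$. Then
\eqref{NR} implies \eqref{arith}, condition \eqref{tail} holds for some $N$
depending only on $\Delta$ and $r$, and $\epsilon_0$ is the right-hand side of
\eqref{small}. Theorem \ref{CMthm} follows, since $t^{-2}\leq t^{-3/2}$ for
$t\geq1$.

In the second case, \eqref{NR} remains true with the smaller constant
$\kappa\,g(t_0^2)/G(t_0)$, $t_0=n_0+1$, in place of $\kappa'$, and the first
case applies.

In the third case $G$ is singular at $1$ and increases only for large $t$.
Applying the condition on $\omega$ to $2m$, we may replace $G(t)$ by
$2t\max_{2\leq\tau\leq2t}G(\tau)$. The first case applies again, because
$\delta>1$ and $\alpha<1$. $\Box$

\subsection{Dependence on the constant part}\label{example}

This section is not used in the preceding proofs. It shows that $\epsilon_0$
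cannot be independent of $A$, even for diophantine data.

\begin{prop}
There exist $\omega\in\R^2$ and $\rho\in\R$ satisfying \eqref{NR} with
$G(t)=g(t)=t^3$, and a real analytic function $q$ on $\T^2$, such that for every
$\lambda>0$ the cocycle
$$A_\lambda+F_\lambda=\begin{pmatrix}0&0\\-\lambda&0\end{pmatrix}
+\begin{pmatrix}0&-q/\lambda\\0&0\end{pmatrix}$$
has rotation number $\rho$ and is not reducible. For some $r>0$, however,
$|F_\lambda|_r\to0$ as $\lambda\to\infty$.
\end{prop}

\dem Let $\gamma$ be the golden mean and $\omega=(\gamma,1)$. Consider the
almost Mathieu cocycle over $y\mapsto y+\gamma$,
$$S_E(y)=\begin{pmatrix}p(y)&-1\\1&0\end{pmatrix},\qquad p(y)=E-4\cos2\pi y .$$
We quote two classical facts \cite{H83}: its Lyapunov exponent is at least
$\log2$ for every real $E$, and its fibered rotation number is a continuous
nonconstant function of $E$. Let
$$W_0(y,t)=\begin{pmatrix}1&t\,p(y)\\0&1\end{pmatrix}e^{\pi tJ/2}
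\qquad(0\leq t\leq1).$$
This is a path from $I$ to $S_E(y)$, which we extend to $t\in\R$ by
\begin{equation}\label{susp}
W_0(y,t+1)=W_0(y+\gamma,t)S_E(y).
\end{equation}
The mean angular velocity $\rho_0$ of $t\mapsto W_0(y,t)x$, $x\neq0$, is a
continuous lift of the fibered rotation number, in radians. Call a number
$\rho_0$ good if
$\inf_{m\in\ZZ^2}(1+|m|)^3|\rho_0-\pi\langle m,\omega\rangle|>0$. Almost every
real number is good, so we can fix $E$ for which $\rho_0$ is good.

\medskip
\noindent\textbf{An analytic suspension.} The map $W_0$ is continuous, entire in
$y$, and grows at most exponentially in $t$ when $\operatorname{Im}y$ is
bounded. Its convolution $W$ in $t$ with a narrow Gaussian of mass one is
therefore analytic in $(y,t)$, and it satisfies \eqref{susp}. The matrix
$WW_0^{-1}$ is uniformly close to $I$ on $\T\times[0,1]$, hence on $\T\times\R$
by \eqref{susp}. Dividing by $\sqrt{\det W}$, we may assume $\det W=1$. Again by
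\eqref{susp}, the formula
$$\partial_tW(y,t)=M(y+t\gamma,t)W(y,t)$$
defines a real analytic map $M:\T^2\to sl(2,\R)$. It has a positive Lyapunov
exponent and $\rho(M)=\rho_0$.

\medskip
\noindent\textbf{The Schr\"odinger form.} Let $\nabla=\partial_\omega-M$ and
$u(\theta)=(\cos2\pi k\theta_2,\sin2\pi k\theta_2)$. For a large integer $k$,
$\det(u,\nabla u)=2\pi k-\det(u,Mu)$ is positive. Then
$v=u/\sqrt{\det(u,\nabla u)}$ satisfies $\det(v,\nabla v)=1$. Differentiating
and using $\tr M=0$, we get $\det(v,\nabla^2v)=0$, so $\nabla^2v=qv$ with $q$
real analytic. Thus the matrix with columns $v,\nabla v$ conjugates $M$ to
$A_1+F_1$. This matrix is the product of $e^{2\pi k\theta_2J}$ and of a
triangular matrix with positive diagonal. So $\rho=\rho(A_1+F_1)$ equals
$\rho_0-2\pi k$, which is good.

\medskip
\noindent\textbf{Conclusion.} Suppose that $Z$ conjugates $A_1+F_1$ to a
constant $B$. Then $B$ has zero trace and a positive Lyapunov exponent, hence a
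real eigenvector $x$. Some solution is therefore a positive multiple of
$Z(t\omega)x$ at all times. Since $Z$ is continuous on $2\T^2$, this gives
$\rho=\pi\langle m,\omega\rangle$ for some $m\in\ZZ^2$, a contradiction.
Finally, the constant matrix $\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})$
conjugates $A_1+F_1$ to $A_\lambda+F_\lambda$ and preserves the rotation
number. $\Box$

\begin{thebibliography}{99}

\bibitem{AS1} Alazard, T.; Shao, C.: \textit{KAM via standard fixed point
theorems}, arXiv:2312.13971 (2023)

\bibitem{AS2} Alazard, T.; Shao, C.: \textit{Paracomposition operators and
paradifferential reducibility}, arXiv:2410.17211 (2024)

\bibitem{BCL} Bounemoura, A.; Chavaudret, C.; Liang, S.: \textit{Reducibility of
ultra-differentiable quasi-periodic cocycles under an adapted arithmetic
condition}, Proc. Amer. Math. Soc. (2021), arXiv:1912.06411

\bibitem{CM} Chavaudret, C.; Marmi, S.: \textit{Reducibility of quasiperiodic
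cocycles under a Brjuno-R\"ussmann arithmetical condition}, J. Mod. Dyn. 6
(2012), 59-78, arXiv:1107.4704

\bibitem{Ch} Chernyshev, A.O.: \textit{Normalization flow and Poincar\'e-Dulac
theory}, arXiv:2601.03147 (2026)

\bibitem{DS} Dinaburg, E.I.; Sinai, Ya.G.: \textit{The one-dimensional
Schr\"odinger equation with a quasiperiodic potential}, Funct. Anal. Appl. 9
(1975), 279-289

\bibitem{El92} Eliasson, L.H.: \textit{Floquet solutions for the 1-dimensional
quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. 146 (1992), 447-482

\bibitem{GM} Giorgilli, A.; Marmi, S.: \textit{Convergence radius in the
Poincar\'e-Siegel problem}, Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 601-621

\bibitem{H83} Herman, M.R.: \textit{Une m\'ethode pour minorer les exposants de
Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme
d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58
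(1983), 453-502

\bibitem{H85} Herman, M.R.: \textit{Simple proofs of local conjugacy theorems
for diffeomorphisms of the circle with almost every rotation number}, Bol. Soc.
Brasil. Mat. 16 (1985), 45-83

\bibitem{JM} Johnson, R.; Moser, J.: \textit{The rotation number for almost
periodic potentials}, Comm. Math. Phys. 84 (1982), 403-438

\bibitem{M} Moser, J.: \textit{Convergent series expansions for quasi-periodic
motions}, Math. Ann. 169 (1967), 136-176

\bibitem{P} P\"oschel, J.: \textit{KAM \`a la R}, Regul. Chaotic Dyn. 16 (2011),
17-23

\bibitem{R80} R\"ussmann, H.: \textit{On the one-dimensional Schr\"odinger
equation with a quasi-periodic potential}, Ann. New York Acad. Sci. 357 (1980),
90-107

\bibitem{R} R\"ussmann, H.: \textit{KAM iteration with nearly infinitely small
steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst.
Ser. S 3 (2010), 683-718

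\end{thebibliography}
\end{document}
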